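\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{dsfont,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\bp{\begin{proof}}
\newcommand\ep{\end{proof}}
\newcommand\un{{\mathds 1}}
\newcommand\End{\operatorname{End}}
\newcommand\Corr{\operatorname{Corr}}
\newcommand\Mor{\operatorname{Mor}}
\newcommand\Rep{\operatorname{Rep}}
\newcommand\C{{\mathbb C}}
\newcommand\T{{\mathbb T}}
\newcommand\Z{{\mathbb Z}}
\newcommand\CC{{\mathcal C}}
\newcommand\D{{\mathcal D}}
\newcommand\I{{\mathcal I}}
\newcommand\LL{{\mathcal L}}
\newcommand\M{{\mathcal M}}
\newcommand\vt{\mathbin{\bar\otimes}}

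\begin{document}

\title{Duality theory for actions of locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Neshveyev's duality between actions of a compact quantum group and weak unitary tensor functors is extended to all locally compact quantum groups $G$, with no regularity assumption. We prove that normal nondegenerate weak unitary tensor functors from $\Rep G$ into C$^*$-correspondences classify continuous actions on C$^*$-algebras equipped with a module of square-integrable elements. For compact $G$ such a module always exists and is unique. For von Neumann algebras the functors classify the integrable actions, and arbitrary actions are classified by module categories with a descent property. In contrast, the module categories of arbitrary continuous actions on C$^*$-algebras cannot in general be characterized in terms of $\Rep G$ alone. As an application we identify Galois objects with unitary fiber functors.
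\end{abstract}

\maketitle

\section*{Introduction}

An action of a compact quantum group $G$ is determined by its spectral subspaces and the way they multiply. This information can be expressed using only the tensor category $\Rep G$. It was done by Bichon, De Rijdt and Vaes~\cite{BDRV} for ergodic actions of full quantum multiplicity, and by Pinzari and Roberts~\cite{PR} for all ergodic actions. Neshveyev~\cite{Nes} then proved that arbitrary actions with fixed point algebra $A$ correspond to weak unitary tensor functors from $\Rep G$ into the category $\Corr A$ of C$^*$-correspondences. A parallel description by module categories is due to De Commer and Yamashita~\cite{DCY} in the ergodic case and to Neshveyev in general. The theory has since been carried over to abstract rigid C$^*$-tensor categories, see for example~\cite{JP,Sh}. In these results the algebra is built from isotypic components, and its involution comes from solutions of the conjugate equations.

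For a locally compact quantum group neither tool is available, and the known results start from algebras that are already given. De Commer~\cite{DC2} defined Galois objects, and through them monoidal equivalence, by operator algebraic means. Baaj and Crespo~\cite{BC} used Galois objects to transport continuous actions between monoidally equivalent \emph{regular} quantum groups. The work closest to ours is that of De Ro~\cite{DR}. Given two actions of an arbitrary locally compact quantum group on von Neumann algebras, he identifies the equivariant correspondences between them with functors between the associated $(\Rep G)$-module categories. We address the reconstruction problem: which functors, and which module categories, come from actions?

Our main result, Theorem~\ref{tmain}, extends the duality of~\cite{Nes} to every locally compact quantum group. The axioms of a weak unitary tensor functor stay the same. We ask in addition that the functor preserve infinite direct sums and send the regular representation to a full and faithful correspondence. Such functors classify continuous actions on C$^*$-algebras together with what we call an $L^2$-structure. For compact $G$ every action has exactly one $L^2$-structure, and we recover the theorem of~\cite{Nes}. In general, $L^2$-structures include the relatively continuous modules by which Meyer~\cite{Mey} and Buss~\cite{Buss} describe proper actions and generalized fixed point algebras. Examples show that the $L^2$-structure cannot be omitted from the data, and that relative continuity would be too restrictive.

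The proof is different from the one in the compact case. We let a functor $F$ act on its own value at the regular representation by means of Fell absorption. The use of absorption as a natural transformation is an idea we take from Meyer and Roy~\cite{MR} and De Ro~\cite{DR}. It easily gives an algebra of operators. The main point is to show, without conjugates or regularity, that the norm closure of this algebra is self-adjoint.

For von Neumann algebras no additional datum is needed: the functors classify exactly the integrable actions (Theorem~\ref{tvn}). To remove integrability one has to pass to module categories, and Theorem~\ref{tmod} classifies all actions on von Neumann algebras in this way. The corresponding statement for all continuous actions on C$^*$-algebras turns out to be false. Whether a module category comes from a continuous action is not a property of $\Rep G$ and the module category alone (Corollary~\ref{cnogo}). The obstruction is nonregularity. We leave open the problem of finding an intrinsic description of all continuous actions when $G$ is regular.

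The final section contains examples and two applications. Actions with $L^2$-structures depend only on $\Rep G$, whether or not $G$ is regular, and Galois objects correspond to unitary fiber functors.

\bigskip

\section{Spectral functors}\label{s1}

Square brackets denote norm closed linear spans, $\M(B)$ is the multiplier algebra of $B$, $\LL$ stands for adjointable operators, and $\Sigma$ is the flip. A vector $\xi$ in a Hilbert space $K$ is viewed as an operator $\C\to K$, and $K^*=\{\xi^*\mid\xi\in K\}$.

Throughout, $G$ is a locally compact quantum group; we refer to~\cite{KV} for the following facts. We write $H=L^2(G)$, $S=C_0(G)\subset M=L^\infty(G)$, and $\hat S\subset\hat M$ for the dual algebras. All C$^*$-algebraic forms are the reduced ones. The right and left multiplicative unitaries $V\in\hat M'\vt M$ and $W\in\M(S\otimes\hat S)$ satisfy
$$
\Delta(x)=V(x\otimes1)V^*=W^*(1\otimes x)W,
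$$
and $S=[(H^*\otimes1)V(H\otimes1)]$, $\hat S=[(H^*\otimes1)W(H\otimes1)]$. Each of $M$, $M'$ intersects each of $\hat M$, $\hat M'$ in the scalars, and $[\hat SS]$ is an irreducible C$^*$-algebra. Let $J$ and $\hat J$ be the modular conjugations. A scalar multiple $u$ of $\hat JJ$ is a self-adjoint unitary such that $V=(u\otimes1)W_{21}(u\otimes1)$. We have $J\hat SJ=\hat S$, and the C$^*$-algebra $\tilde S=uSu=JSJ$ is weakly dense in $M'$.

A representation of $G$ is a unitary $U\in B(H_U)\vt M$ with $(\iota\otimes\Delta)(U)=U_{12}U_{13}$. It automatically lies in $\M(K(H_U)\otimes S)$. Representations of arbitrary dimension form a W$^*$-tensor category $\Rep G$, which we treat as strict, with product $U\times U'=U_{13}U'_{23}$ and unit $\un$. A Hilbert space $K$ is regarded as a trivial representation. The unitary $V$ is the regular representation, and $\End(V)=\hat M$.

The two formulas for $\Delta$ give
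\begin{equation}\label{erep}
V_{23}U_{12}V_{23}^*=U_{12}U_{13}=W_{23}^*U_{13}W_{23}.
\end{equation}
These identities say that we have unitary morphisms
$$
f_U=U\colon U\times V\to H_U\times V,\qquad g_U=(u\otimes1)U_{21}(u\otimes1)\colon V\times H_U\to V\times U.
$$
This is Fell absorption. Both morphisms are natural in $U$, and $g_U\in\M(\tilde S\otimes K(H_U))$.

For $\xi,\eta\in H$ put
$$
t_{\xi,\eta}=(\xi^*\otimes1)V(1\otimes\eta)\in B(H),\qquad \CC=[t_{\xi,\eta}\mid\xi,\eta\in H].
$$
The quantum group $G$ is called regular if $\CC=K(H)$, and semiregular if $\CC\supset K(H)$. The following lemma is known, see~\cite{BS} and~\cite[Section~2]{BSV}. Since the exact form of (ii) is crucial for us, we include a proof.

\begin{lemma}\label{lC}
{\rm(i)} There is a unitary $v\in B(H)$ such that $Vg_V\Sigma=W^*(v\otimes1)$.

{\rm(ii)} We have $\CC=\CC^*=[\tilde S\hat S]=J[\hat SS]J$.
\end{lemma}

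\bp (i) The unitary $WVg_V\Sigma$ lies in $\End(H\times V)=B(H)\vt\hat M$. For $x\in M$ we have $g_V\Sigma(1\otimes x)=(x\otimes1)g_V\Sigma$ and $WV(x\otimes1)=(1\otimes x)WV$. So this unitary commutes with $1\otimes M$, and therefore lies in $B(H)\otimes1$.

(ii) By \eqref{erep} and the intertwining property of $g=g_V$,
$$
W_{23}^*V_{13}=V_{12}V_{13}W_{23}^*,\qquad V_{13}g_{12}^*=g_{12}^*V_{13}V_{23}.
$$
Multiply these by $H^*\otimes H^*\otimes1$ on the left and by $1\otimes H\otimes H$ on the right, and take closed spans. On the right hand sides the outer unitaries are absorbed by the vectors, so $[\hat S\CC]=\CC=[\CC\tilde S]$. By (i) we then get
$$
\CC=[(H^*\otimes\hat S)W^*(v\otimes1)\Sigma g^*(\tilde S\otimes H)]=[(H^*\otimes\hat S)\Sigma(\tilde S\otimes H)]=[\hat S\tilde S].
$$
The last space equals $J[\hat SS]J$, which is self-adjoint.
\ep

A continuous action of $G$ on a C$^*$-algebra $B$ is an injective nondegenerate $*$-homomorphism $\theta\colon B\to\M(S\otimes B)$ such that $(\Delta\otimes\iota)\theta=(\iota\otimes\theta)\theta$ and $[(S\otimes1)\theta(B)]=S\otimes B$. The last condition implies
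\begin{equation}\label{epod}
[\theta(B)(H\otimes1)]=H\otimes B.
\end{equation}
The reduced crossed product is $G\ltimes B=[(\hat S\otimes1)\theta(B)]\subset\LL(H\otimes B)$. For a representation $U$ put
$$
\I(U)=\{X\in\LL(B,H_U\otimes B)\mid(\iota\otimes\theta)(X)=U_{12}X_{13}\}.
$$
In particular, $\I(\un)=\M(B)^G$. If $X\in\I(U)$, $Y\in\I(U')$, $Z\in\I(U\times U')$ and $T\in\Mor(U,U')$, then
$$
X\cdot Y:=X_{13}Y_{23}\in\I(U\times U'),\qquad X_{13}^*Z\in\I(U'),\qquad(T\otimes1)X\in\I(U').
$$
The elements $X_\xi=(\xi^*\otimes1)X\in\M(B)$ are the \emph{coefficients} of $X$. They satisfy $\theta(X_\xi)=(\xi^*\otimes1\otimes1)U_{12}X_{13}$. For $U=V$ it follows that
\begin{equation}\label{ekey}
\theta(X_\xi)(\eta\otimes1)=(t_{\xi,\eta}\otimes1)X.
\end{equation}

For a group, the typical element of $\I(V)$ is the orbit map of a square-integrable element of $B$. This explains the following terminology. For a subspace $E\subset\I(V)$ write
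$$
E_U=(g_U)_{12}[X_{13}\xi_2\mid X\in E,\ \xi\in H_U]\subset\I(V\times U).
$$

\begin{definition}\label{dl2}
An \emph{$L^2$-structure} for a continuous action $(B,\theta)$ is a closed subspace $E\subset\I(V)$ such that
\begin{itemize}
\item[(a)] $[(\hat S\otimes1)E]=E=[\theta(B)E]$;
\item[(b)] $[(H^*\otimes1)E]=B$;
\item[(c)] $(XY^*)_{13}E_U\subset E_U$ for all $X,Y\in E$ and all representations $U$.
\end{itemize}
Its \emph{fixed point algebra} is $A=[E^*E]\subset\M(B)^G$.
\end{definition}

For $U=\un$ condition (c) says that $EA\subset E$. Hence $A$ is a C$^*$-algebra, $E$ is a full Hilbert $A$-module, and $[EE^*E]=E$. Conditions (a) and (b) say that $E$ is a sufficiently large nondegenerate module over $G\ltimes B$. Condition (c) can often be checked as follows.

\begin{lemma}\label{lrc}
If $E$ satisfies {\rm(a)} and $EE^*\subset G\ltimes B$, then it satisfies {\rm(c)}.
\end{lemma}

\bp It suffices to show that $(G\ltimes B)_{13}$ preserves $E_U$. For $\theta(B)_{13}$ this is clear, as it commutes with $(g_U)_{12}$. The first identity in \eqref{erep} can be written as $(g_U)_{23}^*W_{12}(g_U)_{23}=U_{31}W_{12}$. Slicing the first leg gives $g_U^*(\hat S\otimes1)g_U\subset\M(\hat S\otimes K(H_U))$. By (a) this algebra preserves the closed span of the elements $X_{13}\xi_2$.
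\ep

We call an $L^2$-structure \emph{relatively continuous} if $EE^*\subset G\ltimes B$. Up to taking adjoints and changing conventions, these are the modules that Meyer~\cite{Mey} and Buss~\cite{Buss} associate with dense relatively continuous subspaces of $B$, and $A$ is their generalized fixed point algebra. In particular, proper actions of groups give examples.

\begin{definition}
The \emph{spectral functor} of $(B,\theta,E)$ is given by
$$
F(U)=[Y_{13}^*Z\mid Y\in E,\ Z\in E_U]\subset\I(U),\qquad F(T)=T\otimes1,
$$
with inner products $\langle X,Y\rangle=X^*Y$ and products $X\cdot Y=X_{13}Y_{23}$.
\end{definition}

\begin{proposition}\label{pspec}
This defines a functor with $F(\un)=A$ and $F(V)=E$. If $p_i\in\End(U)$ are projections with sum $1$, then $\sum_iF(p_i)X=X$ in norm for every $X\in F(U)$. Moreover,
$$
F(U)\cdot F(U')\subset F(U\times U'),\qquad F(U)_{13}^*F(U\times U')\subset F(U').
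$$
\end{proposition}

\bp Clearly $F(\un)=A$. By naturality of $g$, for $T\in\Mor(U,U')$ we have
$$
(T\otimes1)Y_{13}^*(g_U)_{12}X_{13}\xi_2=Y_{13}^*(g_{U'})_{12}X_{13}(T\xi)_2.
$$
This proves functoriality and the claim about projections.

By Lemma~\ref{lC}(i) and (a),
$$
E_V=V_{12}^*W_{12}^*[H\otimes E]=V_{12}^*[H\otimes E].
$$
Since $Y_{13}^*V_{12}^*(\xi\otimes X)=\theta(Y_\xi)^*X$, conditions (b) and (a) give $F(V)=[\theta(B)E]=E$.

Let $P$ be a multiple of $V$, and let $w_i\colon V\to P$ be isometries with $\sum_iw_iw_i^*=1$. By what we have proved,
\begin{equation}\label{emult}
F(P\times U)=\Big[\bigcup_iF(w_i\otimes1)F(V\times U)\Big],\quad\text{in particular}\quad F(P)=\Big[\bigcup_iF(w_i)E\Big].
\end{equation}
Using the isometries defined by $g_U$ we get $F(V\times U)=E_U$. Thus $F(U)=[E_{13}^*F(V\times U)]$, and (c) says that $E\cdot F(U)\subset F(V\times U)$. By \eqref{emult} it follows that $F(P)\cdot F(U')\subset F(P\times U')$ and $F(P)_{13}^*F(P\times U')\subset F(U')$. Apply this to $P=V\times U$. Omitting the leg numbers, we obtain
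\begin{gather*}
F(U)\cdot F(U')\subset[E^*(F(P)\cdot F(U'))]\subset[E^*F(V\times U\times U')]=F(U\times U'),\\
F(U)^*F(U\times U')\subset[F(P)^*(E\cdot F(U\times U'))]\subset[F(P)^*F(P\times U')]\subset F(U').\qedhere
\end{gather*}
\ep

In the compact case nothing has been added to the usual picture.

\begin{proposition}\label{pcompact}
If $G$ is compact, every continuous action has a unique $L^2$-structure. Its fixed point algebra is $B^G$, and $F(U)=(H_U\otimes B)^G$ for finite dimensional $U$.
\end{proposition}

\bp Let $\eta\in H$ be the cyclic vector of the Haar state. It is $V$-invariant, $\hat S\eta=\C\eta$, and $\eta\eta^*\in\hat S$. Hence $E_0=[\theta(B)(\eta\otimes1)]=[(G\ltimes B)(\eta\otimes1)]$ is a relatively continuous $L^2$-structure, and $[E_0^*E_0]=B^G$.

For $x\in M$ we have $V(x\eta\otimes\eta)=\Delta(x)(\eta\otimes\eta)=W^*(\eta\otimes x\eta)$. So $t_{\xi,\eta}=(\xi^*\otimes1)W^*(\eta\otimes1)$, and these operators are dense in $\hat S$. By \eqref{ekey}, any $L^2$-structure $E$ satisfies $E=[(\hat S\otimes1)E]=E_0$.

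Finally, let $U$ be irreducible and $w\colon U\to V$ be an isometry. Then $F(U)=(w^*\otimes1)E_0\subset(H_U\otimes B)^G$. Conversely, if $X\in(H_U\otimes B)^G$, then \eqref{ekey} gives $(\hat Sw\otimes1)X\subset E_0$. As $ww^*\in\hat S$, we get $X\in F(U)$.
\ep

\bigskip

\section{Weak tensor functors}\label{s2}

The objects of $\Corr A$ are right Hilbert $A$-modules with a nondegenerate left action of $A$, and the morphisms are adjointable bimodule maps. The first half of the next definition is \cite[Definition~2.1]{Nes}.

\begin{definition}\label{dwutf}
A \emph{weak unitary tensor functor} $\Rep G\to\Corr A$ is a linear $*$-functor $F$ with $F(\un)=A$, together with natural $A$-bilinear isometries
$$
F_2\colon F(U)\otimes_AF(U')\to F(U\times U'),\qquad X\otimes Y\mapsto X\cdot Y,
$$
such that
\begin{itemize}
\item[(i)] $a\cdot X=aX$ and $X\cdot a=Xa$ for $a\in A$;
\item[(ii)] $(X\cdot Y)\cdot Z=X\cdot(Y\cdot Z)$;
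\item[(iii)] for $X\in F(U)$ the maps $\lambda_X\colon F(U')\to F(U\times U')$, $Y\mapsto X\cdot Y$, are adjointable, and $\lambda_X^*(Z\cdot Y)=(\lambda_X^*Z)\cdot Y$ for all $Z\in F(U\times U')$ and $Y\in F(U'')$.
\end{itemize}
We call $F$ \emph{normal} if it preserves direct sums, that is, $\sum_iF(p_i)X=X$ for all $X\in F(U)$ whenever $p_i\in\End(U)$ are projections with sum $1$. We call $F$ \emph{nondegenerate} if the Hilbert module $F(V)$ is full and the left action of $A$ on it is faithful.
\end{definition}

Naturality of $F_2$ implies
\begin{equation}\label{enat}
\lambda_XF(T)=F(1\otimes T)\lambda_X,\qquad F(T)\lambda_X^*=\lambda_X^*F(1\otimes T).
\end{equation}

By Proposition~\ref{pspec} a spectral functor is a normal weak unitary tensor functor, with $\lambda_X^*Z=X_{13}^*Z$. Here $[AF(U)]=F(U)$ because $[AE^*]=E^*$. It is also nondegenerate: if $(1\otimes a)E=0$, then $aB=0$ by~(b).

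By an isomorphism of triples $(B,\theta,E)$ and $(B',\theta',E')$ whose fixed point algebras are identified with $A$, we mean an equivariant isomorphism $B\to B'$ whose extension to multipliers maps $E$ onto $E'$ and is the identity on $A$.

\begin{theorem}\label{tmain}
Let $G$ be a locally compact quantum group and $A$ be a C$^*$-algebra. The spectral functor defines a bijection between
\begin{itemize}
\item[(1)] isomorphism classes of triples $(B,\theta,E)$, where $\theta$ is a continuous action of $G$ on a C$^*$-algebra $B$ and $E$ is an $L^2$-structure with fixed point algebra $A$, and
\item[(2)] natural unitary monoidal isomorphism classes of normal nondegenerate weak unitary tensor functors $\Rep G\to\Corr A$.
\end{itemize}
\end{theorem}

\begin{remark}
Let $G$ be compact. A weak unitary tensor functor on finite dimensional representations extends by direct sums to a normal one on $\Rep G$, uniquely up to isomorphism. Indeed, for $X$ in the image of a finite dimensional subrepresentation the map $\lambda_X$ is a bounded direct sum of adjointable maps, and such $X$ are dense. The extension is nondegenerate, since $\un\subset V$. So by Proposition~\ref{pcompact} the compact case of Theorem~\ref{tmain} is the main theorem of~\cite{Nes}.
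\end{remark}

For the next three lemmas we fix a normal nondegenerate weak unitary tensor functor $F$ and put $E=F(V)$. For a Hilbert space $K$ we identify $K\otimes E$ with $F(K\times V)$ by the map $\eta\otimes Z\mapsto F(\eta\otimes1)Z$, which is unitary by normality. Since $\lambda_Y^*\lambda_{Y'}X=\langle Y,Y'\rangle X$ and $E$ is full, we have
\begin{equation}\label{egen}
F(U)=[\lambda_Y^*Z\mid Y\in E,\ Z\in F(V\times U)].
\end{equation}
We will also use that
\begin{equation}\label{ess}
[F(\hat S)E]=E.
\end{equation}
To see this, take $X\in E$ and a positive functional $\omega$ on $A$. The functional $\omega(\langle X,F(\cdot)X\rangle)$ on $\hat M$ is completely additive, hence normal. So if $(e_i)_i$ is an increasing approximate unit in $\hat S$, then $\langle X,F(1-e_i)X\rangle$ decreases to zero pointwise on the quasi-state space of $A$. By Dini's theorem it tends to zero in norm.

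For $X\in F(U)$ define
$$
L_X=F(f_U)\lambda_X\in\LL(E,H_U\otimes E).
$$
Viewing $W$ as an element of $\End(H\times V)$, define also an injective $*$-homomorphism
$$
\theta\colon\LL(E)\to\LL(H\otimes E),\qquad\theta(b)=F(W)^*(1\otimes b)F(W).
$$

\begin{lemma}\label{lL}
For $X\in F(U)$, $Y\in F(U')$, $Z\in F(U\times U')$ and $T\in\Mor(U,U')$ we have:
\begin{itemize}
\item[(i)] $L_{F(T)X}=(T\otimes1)L_X$;
\item[(ii)] $L_{X\cdot Y}=(L_X)_{13}(L_Y)_{23}$;
\item[(iii)] $L_{\lambda_X^*Z}=(L_X)_{13}^*L_Z$;
\item[(iv)] $F(W)_{23}^*(L_X)_{13}F(W)=U_{12}(L_X)_{13}$ as maps $H\otimes E\to H_U\otimes H\otimes E$.
\end{itemize}
The map $X\mapsto L_X$ is isometric.
\end{lemma}

\bp Part (i) follows from naturality of $f$ and $F_2$. For a Hilbert space $K$, consider $U_{13}$ as a morphism $U\times K\times V\to H_U\times K\times V$. Then
\begin{equation}\label{e13}
(L_X)_{13}=F(U_{13})\lambda_X\quad\text{on}\quad K\otimes E=F(K\times V),
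\end{equation}
since by \eqref{enat} we have $F(U_{13})\lambda_XF(\eta\otimes1)=F(1\otimes\eta\otimes1)F(f_U)\lambda_X$ for $\eta\in K$.

Take $K=H_{U'}$ and note that $f_{U\times U'}=U_{13}(1\otimes f_{U'})$. Conditions (ii) and (iii) of Definition~\ref{dwutf}, together with \eqref{enat}, give
\begin{align*}
L_{X\cdot Y}&=F(U_{13})F(1\otimes f_{U'})\lambda_X\lambda_Y=F(U_{13})\lambda_XL_Y,\\
L_{\lambda_X^*Z}&=F(f_{U'})\lambda_X^*\lambda_Z=\lambda_X^*F(1\otimes f_{U'})\lambda_Z=\lambda_X^*F(U_{13})^*L_Z.
\end{align*}
This proves (ii) and (iii). Next take $K=H$. By \eqref{e13}, \eqref{enat} and \eqref{erep} the left hand side of (iv) equals
$$
F(W_{23}^*U_{13}W_{23})\lambda_X=F(U_{12}U_{13})\lambda_X=U_{12}(L_X)_{13}.
$$

Finally, $L_a$ is the left action of $a\in A$ on $E$, which is faithful, and $L_X^*L_X=L_{\langle X,X\rangle}$ by (iii).
\ep

Write $L_E=\{L_X\mid X\in E\}$ and put
$$
B_F=[(H^*\otimes1)L_E]\subset\LL(E).
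$$
By (iv), for $b=(\xi^*\otimes1)L_X$ with $X\in E$ we have
\begin{equation}\label{etheta}
\theta(b)=(\xi^*\otimes1\otimes1)V_{12}(L_X)_{13},\quad\text{and so}\quad\theta(b)(\eta\otimes1)=(t_{\xi,\eta}\otimes1)L_X.
\end{equation}
The first formula shows that $\theta(B_F)$ commutes with $M'\otimes1$. The second one, Lemma~\ref{lC}(ii) and \eqref{ess} give
\begin{equation}\label{ecol}
[\theta(B_F)(H\otimes1)]=[(\CC\otimes1)L_E]=[(\tilde S\otimes1)L_E].
\end{equation}

The next lemma replaces the construction of an involution. As in Woronowicz's treatment of manageable multiplicative unitaries~\cite{Wor}, the method is to rewrite the space in a form that is visibly self-adjoint.

\begin{lemma}\label{lstar}
The space $B_F$ is a nondegenerate C$^*$-subalgebra of $\LL(E)$, and $[\theta(B_F)L_E]=L_E$.
\end{lemma}

\bp By Lemma~\ref{lL}(ii), a product of two generators of $B_F$ is a coefficient of $L_Z$ for some $Z\in F(V\times V)$. By normality, the elements
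\begin{equation}\label{eZ}
Z=F(f_V^*(\xi\otimes1))X,\quad\text{for which}\quad L_Z=V_{12}^*(\xi\otimes L_X)\qquad(\xi\in H,\ X\in E),
\end{equation}
are total in $F(V\times V)$. The coefficients of these $L_Z$ lie in $B_F$ by Lemma~\ref{lL}(i). Hence $B_F$ is an algebra.

Let $b=(\xi^*\otimes1)L_Y$ and $X\in E$. Then $b^*X=\lambda_Y^*Z$ with $Z$ as in \eqref{eZ}. By \eqref{egen} it follows that $[B_F^*E]=E$. By Lemma~\ref{lL}(iii) and \eqref{etheta} it also follows that
$$
L_{b^*X}=(L_Y)_{13}^*V_{12}^*(\xi\otimes L_X)=\theta(b)^*L_X.
$$
Therefore $[\theta(B_F)^*L_E]=L_E$. Using \eqref{ecol}, and the fact that $\tilde S\otimes1$ commutes with $\theta(B_F)^*$, we now compute:
\begin{align*}
[(H^*\otimes1)\theta(B_F)^*\theta(B_F)(H\otimes1)]&=[(H^*\otimes1)\theta(B_F)^*(\tilde S\otimes1)L_E]\\
&=[(H^*\tilde S\otimes1)\theta(B_F)^*L_E]=[(H^*\otimes1)L_E]=B_F.
\end{align*}
The first space is self-adjoint. So $B_F^*=B_F$, and all the assertions follow.
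\ep

\begin{lemma}\label{laction}
The map $\theta$ is a continuous action of $G$ on $B_F$, and $L_E$ is an $L^2$-structure for it with fixed point algebra $L_A\cong A$. The maps $X\mapsto L_X$ form a natural unitary monoidal isomorphism from $F$ onto the spectral functor of $(B_F,\theta,L_E)$.
\end{lemma}

\bp Write $B=B_F$. Since $[(H^*\otimes S)V]=H^*\otimes S$, formula \eqref{etheta} gives $[(S\otimes1)\theta(B)]=S\otimes B$. As $B$ is self-adjoint, $\theta$ is a nondegenerate homomorphism into $\M(S\otimes B)$, and \eqref{epod} holds.

We claim that $L_X\in\LL(B,H_U\otimes B)$ for $X\in F(U)$, that is, $L_XB\subset H_U\otimes B$ and $L_X^*(H_U\otimes B)\subset B$. Let first $X\in E$. The second inclusion holds because $B$ is a $*$-algebra. For the first one, note that
$$
L_X(\eta^*\otimes1)L_Y=(1\otimes\eta^*\otimes1)L_{X\cdot Y},
$$
while for an element as in \eqref{eZ} we have
$$
(1\otimes\eta^*\otimes1)V_{12}^*(\xi\otimes L_{X'})=(t_{\xi,\eta}^*\otimes1)L_{X'}.
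$$
Hence $L_XB\subset[(\CC^*\otimes1)L_E]$, and this equals $H\otimes B$ by Lemma~\ref{lC}(ii), \eqref{ecol} and \eqref{epod}. The claim extends to multiples of $V$ by normality and Lemma~\ref{lL}(i). It then extends to all $U$ by \eqref{egen} and Lemma~\ref{lL}(iii).

Lemma~\ref{lL}(iv) now reads $(\iota\otimes\theta)(L_X)=U_{12}(L_X)_{13}$. Together with $(\iota\otimes\Delta)(V)=V_{12}V_{13}$, this gives $(\Delta\otimes\iota)\theta=(\iota\otimes\theta)\theta$ on $B$. So $\theta$ is a continuous action, and $L$ embeds $F(U)$ isometrically into $\I(U)$.

The space $L_E$ satisfies (a) by \eqref{ess} and Lemma~\ref{lstar}, and it satisfies (b) by definition. By normality and Lemma~\ref{lL}(i), $(L_E)_U=L_{F(V\times U)}$. So (c) follows from the identity $(L_XL_Y^*)_{13}L_Z=L_{X\cdot\lambda_Y^*Z}$. By \eqref{egen} the value of the spectral functor at $U$ is $L_{F(U)}$. Finally, Lemma~\ref{lL}(i)--(iii) say that $L$ is natural, is monoidal and preserves inner products.
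\ep

\bp[Proof of Theorem~\ref{tmain}]
Both constructions respect isomorphisms. In view of Lemma~\ref{laction} we only need to show that a triple $(B,\theta,E)$ is isomorphic to the triple $(B_F,\theta_F,L_E)$ built from its spectral functor $F$.

By Proposition~\ref{pspec} we have $F(V)=E$. Define a $*$-homomorphism $\pi\colon B\to\LL(E)$ by $\pi(b)Y=\theta(b)Y$. If $\pi(b)=0$, then $\theta(b)$ annihilates
$$
[(\tilde S\otimes1)E]=[(\CC\otimes1)E]=[\theta(B)(H\otimes1)]=H\otimes B,
$$
where we used Lemma~\ref{lC}(ii), \eqref{ekey} and \eqref{epod}. Hence $\pi$ is injective.

For $X,Y\in E$ we have $L_XY=V_{12}X_{13}Y_{23}$, so
$$
(\xi^*\otimes1)L_X=\pi(X_\xi).
$$
By (b), $\pi$ is therefore an isomorphism of $B$ onto $B_F$. It carries $X$ to $L_X$, and hence $X^*Y$ to $L_{\langle X,Y\rangle}$. It is equivariant, because $X$ and $L_X$ transform under the two actions by the same unitary $V_{12}$.
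\ep

\bigskip

\section{Integrable actions}\label{s3}

An action of $G$ on a von Neumann algebra $N\subset B(K)$ is an injective normal unital $*$-homomorphism $\theta\colon N\to M\vt N$ with $(\Delta\otimes\iota)\theta=(\iota\otimes\theta)\theta$. We need two consequences of the biduality theorem~\cite[Section~2]{Vaes}. First, $B(H)\otimes1$ and $\theta(N)$ generate $B(H)\vt N$, so the slices $(\omega\otimes\iota)\theta(x)$ generate $N$. Second, the crossed product satisfies
\begin{equation}\label{ecross}
G\ltimes N:=(\theta(N)\cup\hat M\otimes1)''=\{z\in B(H)\vt N\mid(\iota\otimes\theta)(z)=V_{12}z_{13}V_{12}^*\}.
\end{equation}

Let $\psi$ be the right Haar weight, $\Lambda$ be its GNS-map, and $A=N^G$. The action is \emph{integrable} if the operator valued weight $(\psi\otimes\iota)\theta$ from $N$ to $A$ is semifinite. In other words, the left ideal $\mathfrak n$ of all $x$ such that $(\psi\otimes\iota)\theta(x^*x)$ is bounded must be weakly dense. In this case the elements $(\psi\otimes\iota)\theta(x^*y)$, $x,y\in\mathfrak n$, span a weakly dense ideal in $A$.

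The spectral functor of $\theta$ is now simply
$$
\I(U)=\{X\in B(\C,H_U)\vt N\mid(\iota\otimes\theta)(X)=U_{12}X_{13}\}.
$$
It takes values in the category $\Corr_wA$ of self-dual Hilbert $A$-modules with a normal unital left action of $A$. For functors into this category we read Definition~\ref{dwutf} with tensor products, sums and fullness understood in the weak$^*$ sense. Then $\I$ is a normal weak unitary tensor functor.

\begin{theorem}\label{tvn}
Let $G$ be a locally compact quantum group and $A$ be a von Neumann algebra. The spectral functor defines a bijection between isomorphism classes of integrable actions of $G$ on von Neumann algebras with fixed point algebra $A$, and natural unitary monoidal isomorphism classes of normal nondegenerate weak unitary tensor functors $\Rep G\to\Corr_wA$.
\end{theorem}

We first relate $\mathfrak n$ to $\I(V)$. For $x\in\mathfrak n$ put $\hat x=(\Lambda\otimes\iota)\theta(x)$. Explicitly, for $\alpha\in K$ and an orthonormal basis $(\alpha_k)_k$ of $K$,
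$$
\hat x\alpha=\sum_k\Lambda\big((1\otimes\alpha_k^*)\theta(x)(1\otimes\alpha)\big)\otimes\alpha_k.
$$
The defining formula $(\iota\otimes\omega)(V)\Lambda(z)=\Lambda((\iota\otimes\omega)\Delta(z))$ shows that $\hat x\in\I(V)$. The map $x\mapsto\hat x$ is injective, $\hat x^*\hat y=(\psi\otimes\iota)\theta(x^*y)$, and $\widehat{bx}=\theta(b)\hat x$ for $b\in N$.

\begin{lemma}\label{lint}
The elements $\hat x$, $x\in\mathfrak n$, are weakly dense in $\I(V)$. The action is integrable if the coefficients of $\I(V)$ span a weakly dense subspace of $N$. Conversely, if it is integrable, these coefficients generate $N$.
\end{lemma}

\bp Let $\hat\Lambda$ be the GNS-map of the left Haar weight of $\hat M$, and let $\xi=\hat\Lambda(y)$. The regular representation is square-integrable: for every $\zeta\in H$ the element $(\xi^*\otimes1)V(\zeta\otimes1)$ is in the domain of $\Lambda$, and
$$
\Lambda\big((\xi^*\otimes1)V(\zeta\otimes1)\big)=y^*\zeta.
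$$
This is the defining formula of the dual weight in~\cite{KV}, applied to $\hat G$ and rewritten using $V=(\hat J\otimes\hat J)W_{21}^*(\hat J\otimes\hat J)$.

Let $X\in\I(V)$ and write $X\alpha=\sum_k\zeta_k\otimes\alpha_k$. Then $(1\otimes\alpha_k^*)\theta(X_\xi)(1\otimes\alpha)=(\xi^*\otimes1)V(\zeta_k\otimes1)$. Hence $X_\xi\in\mathfrak n$ and $\widehat{X_\xi}=(y^*\otimes1)X$. Since the vectors $\xi$ are dense in $H$ and the elements $y$ are weakly dense in $\hat M$, the first two statements follow.

For a dense set of vectors $\eta$, the map $\Lambda(z)\mapsto z\eta$ extends to a bounded operator $r_\eta$ on $H$. For such $\eta$ and $x\in\mathfrak n$ we have $\theta(x)(\eta\otimes1)=(r_\eta\otimes1)\hat x$. So if $\mathfrak n$ is weakly dense, all slices of $\theta(N)$ lie in the weakly closed span of the coefficients of $\I(V)$. These slices generate $N$.
\ep

\bp[Proof of Theorem~\ref{tvn}]
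For an integrable action, $\I(V)$ is full because it contains the elements $\hat x$. It is faithful because $(1\otimes a)\hat x=\widehat{ax}$.

Conversely, let $F$ be normal and nondegenerate, and put $E=F(V)$. Then $\LL(E)$ is a von Neumann algebra. For a Hilbert space $K'$, the module $F(K'\times V)$ is the self-dual completion of $K'\otimes E$. Define $L_X\in B(\C,H_U)\vt\LL(E)$ and $\theta$ as in Section~\ref{s2}. Adjointable maps are weak$^*$ continuous, so \eqref{e13} and Lemma~\ref{lL} remain valid. The identity $L_X^*L_Y=L_{\langle X,Y\rangle}$ and normality of the left action of $A$ show that the isometry $L$ is weak$^*$ continuous. In particular, it has weakly closed range.

Identities \eqref{egen} and \eqref{ess} hold for weak$^*$ closed spans, the second one because $F$ is normal on $\hat M$. Apart from these, the proofs of \eqref{ecol} and Lemma~\ref{lstar} use only continuity of $L$ and $\theta$ and separate continuity of multiplication. They therefore apply with weak$^*$ closed spans, and show that the weakly closed span $N_F$ of $(H^*\otimes1)L_E$ is a unital von Neumann subalgebra of $\LL(E)$. By \eqref{etheta}, $\theta$ is an action on $N_F$ and $L_E\subset\I(V)$. This action is integrable by Lemma~\ref{lint}. Normality, \eqref{egen} and Lemma~\ref{lL} give $L_{F(U)}\subset\I(U)$ for all $U$.

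We claim that these inclusions are equalities. The weakly closed space $L_E$ is invariant under $\hat M\otimes1$ and $\theta(N_F)$, hence under $G\ltimes N_F$. Let $Z\in\I(V)$ and $X,Y\in E$. Then $ZL_X^*\in G\ltimes N_F$ by \eqref{ecross}, so $ZL_{\langle X,Y\rangle}=ZL_X^*L_Y\in L_E$. By fullness, $Z\in L_E$. This proves the claim for $V$, and hence for its multiples. For general $U$ and $Z\in\I(U)$ we then have $L_Y\cdot Z\in\I(V\times U)=L_{F(V\times U)}$, so
$$
(1\otimes L_{\langle X,Y\rangle})Z=(L_X)_{13}^*(L_Y\cdot Z)\in L_{F(U)}.
$$
Again by fullness, $Z\in L_{F(U)}$. Thus $N_F^G=L_A$, and $L$ is an isomorphism of $F$ onto the spectral functor of $N_F$.

Finally, let $F$ be the spectral functor of an integrable action on $N$. The normal homomorphism $\pi\colon N\to\LL(E)$, $\pi(b)Y=\theta(b)Y$, is injective, since $\pi(b)\hat x=\widehat{bx}$. As in the proof of Theorem~\ref{tmain}, we have $\pi(X_\xi)=(\xi^*\otimes1)L_X$. By Lemma~\ref{lint} it follows that $\pi$ is an equivariant isomorphism onto $N_F$, and $\pi(a)=L_a$ for $a\in A$.
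\ep

\bigskip

\section{Module categories}\label{s4}

A spectral functor records only the morphisms from an equivariant module $B$ into the modules $B\otimes U$. For nonintegrable actions we need the morphisms between all of these modules.

By a \emph{cyclic module category} we mean a strict right $(\Rep G)$-module C$^*$-category $\D$ whose objects are the representations of $G$, with $\Rep G$ acting on objects by $\times$. Thus we have morphism spaces $\D(U,U')$, and morphisms $T\otimes t\in\D(U\times P,U'\times P')$ for $T\in\D(U,U')$ and $t\in\Mor(P,P')$. We write $t$ also for $1_\un\otimes t$. Isomorphisms of cyclic module categories are required to be the identity on objects. An object $X$ of a strict module C$^*$-category defines a cyclic one by $\D(U,U')=\Mor(X\otimes U,X\otimes U')$. So up to adding subobjects, this is the same as a module category with a chosen generator. In a cyclic module \emph{W$^*$-category} we require $\otimes$ to be normal in each variable.

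An action on a von Neumann algebra $N$ defines a cyclic module W$^*$-category by
$$
\D_N(U,U')=\{T\in B(H_U,H_{U'})\vt N\mid(\iota\otimes\theta)(T)=U'_{12}T_{13}U_{12}^*\},\qquad T\otimes t=T_{13}t_2.
$$
For a continuous action on a C$^*$-algebra $B$ we define $\D_B$ by the same formulas, with $T\in\LL(H_U\otimes B,H_{U'}\otimes B)$.

\begin{definition}
A cyclic module category $\D$ has the \emph{descent property} if for all $U$ and $U'$ the map $T\mapsto T\otimes1_V$ is a bijection from $\D(U,U')$ onto the set of $R\in\D(U\times V,U'\times V)$ such that
\begin{equation}\label{edesc}
(R\otimes1_V)(1_U\otimes t)=(1_{U'}\otimes t)R\quad\text{for all}\quad t\in\Mor(V,V\times V).
\end{equation}
\end{definition}

For compact $G$ this property always holds, as one sees by taking $t=e\otimes1_V$ for an isometry $e\colon\un\to V$. The following theorem thus extends the von Neumann algebraic form of \cite[Theorem~3.3]{Nes}. It can also be viewed as a categorical relative of the Landstad type characterization of crossed products in~\cite{VV}.

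\begin{theorem}\label{tmod}
For every locally compact quantum group $G$, the map $N\mapsto\D_N$ is a bijection between isomorphism classes of actions of $G$ on von Neumann algebras and isomorphism classes of cyclic module W$^*$-categories with the descent property.
\end{theorem}

\bp We first check descent for $\D_N$. Let $R$ satisfy \eqref{edesc}, and let $r\in B(H)$ be obtained from $R$ by slicing its first and last legs. Then $(r\otimes1)t=tr$ for all $t\in\Mor(V,V\times V)$. Taking $t=g_V(1\otimes\eta)$ we see that $r\otimes1$ commutes with $g_V$, so $r\in\tilde S'=M$. If $t$ is an isometry and $y\in\hat M$, then $tyr=(r\otimes1)ty=try$, so $r\in\hat M'$. Hence $r$ is a scalar. It follows that $R=T_{13}$ for a unique $T$, and clearly $T\in\D_N(U,U')$.

Now let $\D$ have the descent property, and put $Q=\D(V,V)$. By normality, taking matrix coefficients identifies $\D(K\times V,K'\times V)$ with $B(K,K')\vt Q$ for all Hilbert spaces $K$ and $K'$. For $T\in\D(U,U')$ and $b\in Q$ put
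$$
L_T=f_{U'}(T\otimes1_V)f_U^*\in B(H_U,H_{U'})\vt Q,\qquad\theta(b)=W^*(1\otimes b)W\in B(H)\vt Q.
$$
Then $L$ is a faithful normal $*$-functor, and $L_t=t\otimes1$ for morphisms $t$ of $\Rep G$. As for \eqref{e13}, composing with vectors of $K$ shows that
$$
(L_T)_{13}=U'_{13}(T\otimes1_{K\times V})U_{13}^*.
$$
For $K=H_P$, together with $f_{U\times P}=U_{13}(1\otimes f_P)$, this gives $L_{T\otimes1_P}=(L_T)_{13}$. For $K=H$, since $T\otimes1_{H\times V}$ commutes with $W_{23}$, it gives by \eqref{erep}
\begin{equation}\label{ecov}
(\iota\otimes\theta)(L_T)=U'_{12}(L_T)_{13}U_{12}^*.
\end{equation}
Let $N\subset Q$ be the von Neumann algebra generated by the matrix coefficients of all the $L_T$. By \eqref{ecov}, $\theta$ restricts to an action on $N$, and $L$ is a module functor $\D\to\D_N$.

We have to show that $L$ is full. A generator of $N$ is a morphism of the form
$$
b=(\xi^*\otimes1)f_{U'}(T\otimes1_V)f_U^*(\eta\otimes1)\in Q.
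$$
Applying $L$ to each factor and using \eqref{ecov}, we get $L_b=\theta(b)$. So the von Neumann algebra $L_Q$ contains $\theta(N)$. It also contains $\hat M\otimes1$, hence $L_Q=\D_N(V,V)$ by \eqref{ecross}. By normality, $L$ is then bijective on morphisms between multiples of $V$. Given $T'\in\D_N(U,U')$, we can therefore write $T'\otimes1_V=L_R$. As $L$ is faithful, $R$ satisfies \eqref{edesc}. So $R=T\otimes1_V$ for some $T$, and $L_T=T'$. Thus $\D\cong\D_N$.

It remains to apply this construction to the category of a given action $(N_0,\theta_0)$. Then $Q=G\ltimes N_0$ and $L_T=(\iota\otimes\theta_0)(T)$, so $N\subset\theta_0(N_0)$. Equality holds, since $\theta_0(N_0)\subset\D_{N_0}(V,V)$ and the slices of $\theta_0(N_0)$ generate $N_0$. Finally, $\theta\theta_0=(\Delta\otimes\iota)\theta_0=(\iota\otimes\theta_0)\theta_0$. Hence $\theta_0\colon N_0\to N$ is an isomorphism of actions.
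\ep

We now show that there is no such theorem for continuous actions on C$^*$-algebras. For a representation $P$, let $\D^P$ be the cyclic module category defined by the object $P$ of $\Rep G$, so $\D^P(U,U')=\Mor(P\times U,P\times U')$. The idea of testing regularity on $\un\oplus V$ comes from~\cite[Section~5]{BSV}.

\begin{proposition}\label{preg}
The quantum group $G$ is regular if and only if every $\D^P$ is isomorphic to $\D_B$ for some continuous action of $G$ on a C$^*$-algebra $B$.
\end{proposition}

\bp If $G$ is regular, then $[(K(H_P)\otimes1)P(1\otimes S)]=K(H_P)\otimes S$, see~\cite{BS}. Hence $\theta(b)=P_{21}^*(1\otimes b)P_{21}$ is a continuous action on $B=K(H_P)$. After a flip, the equation defining $\D_B(U,U')$ becomes the one defining $\Mor(P\times U,P\times U')$.

Conversely, let $P=\un\oplus V$ and assume $\D^P\cong\D_B$. The projection of $P$ onto $\un$ gives a nonzero projection $p\in\M(B)^G$ such that
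$$
(1\otimes p)\D_B(V,V)(1\otimes p)=\hat M\otimes p.
$$
For $b\in pBp$, the element $\theta(b)$ lies in this corner and commutes with $M'\otimes1$. So it is a scalar multiple of $1\otimes p=\theta(p)$. Therefore $pBp=\C p$, and in particular $p\in B$.

The partial isometry $P\times V\to P$ that maps $\un\times V$ identically onto $V$ gives $T\in\D_B(V,\un)$ with $T^*T=1\otimes p$. Note that $T^*(Bp)\subset H\otimes pBp=H\otimes p$. For $\xi\in H$ put $k=T(\xi\otimes p)\in Bp$. Then $\theta(k)=T_{13}V_{12}^*(\xi\otimes1\otimes p)$. For $s\in S$, continuity of the action gives $(s\otimes1)\theta(k)\in S\otimes Bp$. Applying $T_{13}^*$ we get
$$
(1\otimes s)V^*(\xi\otimes1)\in H\otimes S.
$$
Multiplying by $1\otimes\eta^*$ on the left, we see that $t^*_{\xi,s^*\eta}$ is compact. Thus $\CC\subset K(H)$. By Lemma~\ref{lC}, $\CC$ is an irreducible C$^*$-algebra, so $\CC=K(H)$.
\ep

\begin{corollary}\label{cnogo}
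There are locally compact quantum groups $G_1$ and $G_2$, a unitary monoidal equivalence $\Rep G_1\simeq\Rep G_2$, and a cyclic module category that comes from a continuous action of $G_1$ but, when transported by this equivalence, from no continuous action of $G_2$.
\end{corollary}

\bp We use two results of De Commer. For $0<q<1$, the von Neumann algebraic quantum groups $L^\infty(SU_q(2))$ and $L^\infty(\tilde E_q(2))$ are twists of each other by a unitary $2$-cocycle~\cite{DC3}. Quantum groups whose duals are related by such a twist have unitarily monoidally equivalent representation categories, see~\cite{DC0} and the introduction to~\cite{DC1}.

Let $G_1$ and $G_2$ be the duals of $SU_q(2)$ and $\tilde E_q(2)$. Then $G_1$ is discrete, hence regular, while $G_2$ is not regular~\cite{Baaj}. A monoidal equivalence preserves the class of categories $\D^P$, so Proposition~\ref{preg} applies.
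\ep

\bigskip

\section{Examples and applications}\label{s5}

We begin with three examples that explain the form of Theorems~\ref{tmain} and~\ref{tvn}.

\begin{example}
Nondegeneracy cannot be dropped. Consider a weakly mixing probability measure preserving action of $\Z$. Every bounded equivariant measurable map into a unitary representation is essentially constant. So $\I(U)$ is the space of invariant vectors in $H_U$, and $\I(V)=0$. In particular, all Bernoulli shifts have the same spectral functor.
\end{example}

\begin{example}
Condition (c) in Definition~\ref{dl2} cannot be replaced by relative continuity. Let $A=\C$ and $F(U)=H_U$. Then $L_\xi=V(\xi\otimes1)$ for $\xi\in H$, so $B_F=S$ and $\theta=\Delta$. We have
$$
[L_EL_E^*]=V(K(H)\otimes1)V^*,\qquad G\ltimes S=V([\hat SS]\otimes1)V^*.
$$
So this $L^2$-structure is relatively continuous exactly when $G$ is semiregular. For the nonsemiregular quantum groups of~\cite{BSV}, the translation action has no nonzero relatively continuous subsets at all~\cite[Proposition~5.8]{Buss}. It is nevertheless covered by Theorem~\ref{tmain}, with the expected fixed point algebra $\C$.
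\end{example}

\begin{example}
The $L^2$-structure is not determined by the action and the subalgebra $A\subset\M(B)$. We use a construction of the type considered in~\cite{Mey,BM}. Let $G=\Z^2$ act on $B=K(L^2(\T^2))$ by conjugation with the characters $z^n$. For $\zeta\in L^2(\T^2)$ and $h\in L^\infty(\T^2)$ put
$$
X_{\zeta,h}=\sum_{n\in\Z^2}\delta_n\otimes|z^n\zeta\rangle\langle z^nh|\in\I(V),\quad\text{so that}\quad X_{\zeta,h}^*X_{\zeta',h'}=(\zeta^*\zeta')\,h\bar h'.
$$
Take a Hermitian line bundle over $\T^2$. Using a Borel unitary trivialization, view its continuous sections as a subspace $\Gamma\subset L^\infty(\T^2)$. The space $E^\Gamma=[X_{\zeta,h}\mid\zeta\in L^2(\T^2),\ h\in\Gamma]$ satisfies (a) and (b). For fixed $\zeta$ and $\zeta'$, the operator $X_{\zeta,h}X_{\zeta',h'}^*$ is a bounded linear function of $\bar hh'\in C(\T^2)$, and this function sends characters into $G\ltimes B$. Hence $E^\Gamma$ is a relatively continuous $L^2$-structure, and its fixed point algebra is $C(\T^2)$.

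An automorphism of $B$ fixing $C(\T^2)$ is implemented by a unitary $w\in L^\infty(\T^2)$, and it maps $E^\Gamma$ onto $E^{w\Gamma}$. Since $[X_{1,1}^*E^\Gamma]=\bar\Gamma$, nonisomorphic line bundles give nonisomorphic triples, and therefore nonisomorphic functors.
\end{example}

We turn to the applications. For compact quantum groups the next statement is due to De Rijdt and Vander Vennet~\cite{DRV}. For regular quantum groups linked by a bi-Galois object, Baaj and Crespo~\cite{BC} match all continuous actions. Corollary~\ref{cnogo} shows that without regularity this cannot be done compatibly with the module categories. For actions with $L^2$-structures there is no obstruction.

\begin{corollary}
Let $G_1$ and $G_2$ be arbitrary locally compact quantum groups. A unitary monoidal equivalence $\Rep G_1\simeq\Rep G_2$ induces, for every C$^*$-algebra $A$, a bijection between the isomorphism classes of their continuous actions equipped with an $L^2$-structure with fixed point algebra $A$. This bijection preserves spectral functors.
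\end{corollary}

\bp By Theorem~\ref{tmain} it suffices to check that composition with the equivalence preserves normality and nondegeneracy. Normality is preserved because isomorphisms of von Neumann algebras are normal. Let $P\in\Rep G_2$ be the image of the regular representation of $G_1$. By Fell absorption for both quantum groups, $P\times V$ is a nonzero multiple of $P$ as well as of the regular representation $V$ of $G_2$. So for a normal functor $F$, the correspondence $F(P)$ is full and faithful if and only if $F(V)$ is.
\ep

An integrable action on $N\subset B(K)$, $K=L^2(N)$, is called \emph{Galois} if its Galois isometry is unitary~\cite{DC2}. This means that the vectors $\hat x\alpha$, with $x\in\mathfrak n$ and $\alpha\in K$, are total in $H\otimes K$. A \emph{Galois object} is an ergodic Galois action. The following result extends the correspondence of~\cite{BDRV} to all locally compact quantum groups.

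\begin{corollary}
Under the bijection of Theorem~\ref{tvn}, an action is Galois if and only if all the maps $F_2$ are unitary. In particular, isomorphism classes of Galois objects for $G$ correspond bijectively to isomorphism classes of unitary tensor functors from $\Rep G$ into Hilbert spaces that preserve direct sums and do not vanish on $V$.
\end{corollary}

\bp Let $p_U\in B(H_U)\vt N$ be the projection onto $[\I(U)K]$. It is the unit of the weakly closed span of $\I(U)\I(U)^*$. Hence $F_2$ is unitary for the pair $(U,U')$ if and only if $(p_U)_{13}Z=Z$ for all $Z\in\I(U\times U')$. By Lemma~\ref{lint} the action is Galois if and only if $p_V=1$.

If $p_V=1$, then $p_{V\times U}=1$ for all $U$. Using fullness of $\I(V)$ we get
$$
[\I(U)K]\supset[\I(V)_{13}^*\I(V\times U)K]=[\I(V)_{13}^*(H\otimes H_U\otimes K)]=H_U\otimes K.
$$
So $p_U=1$, and all the maps $F_2$ are unitary.

Conversely, assume that $F_2$ is unitary for the pair $(V,V)$. Taking $Z=V_{12}^*(\xi\otimes\hat x)$, we see that $(\iota\otimes\theta)(p_V)=V_{12}(p_V)_{13}V_{12}^*$ fixes $\xi\otimes\hat x$ for all $\xi\in H$ and $x\in\mathfrak n$. So every matrix coefficient $b\in N$ of $1-p_V$ satisfies $\widehat{bx}=\theta(b)\hat x=0$ for all $x\in\mathfrak n$. Hence $p_V=1$.

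For the last statement, recall from~\cite[Section~2]{Nes} that condition (iii) of Definition~\ref{dwutf} holds automatically when the maps $F_2$ are unitary.
\ep

\bigskip

\end{document}
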